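# Spontaneous Time Crystals and Exact Pairing in Binary Active Chiral Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have shown that repulsive particles driven in circles, with two species 180° out of phase, can form crystals of bound pairs that follow the drive. We prove that the same model also contains a crystal that spontaneously breaks the time-translation symmetry of the drive. Four particles bind into a square, and an exact sum rule forces the square to spin at a new frequency. For Bessel and Yukawa interactions at weak coupling and low density, a triangular lattice of these squares spins in synchrony at a frequency incommensurate with the drive. This state exists for a set of couplings of nearly full measure and is stable at every wavevector, under conditions independent of system size. We also obtain the exact pairing threshold, prove that the paired crystal is stable, and show that counter-rotating particles cannot form a stable cluster of any size.

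## I. Introduction

A periodic drive can organize repulsive particles into structures that have no equilibrium counterpart. Colloids that orbit 180° out of phase can demix [1], and the work done by such a drive alters diffusion and phase behavior [2]. Reichhardt and Reichhardt [3] simulated this drive for particles with Bessel, Yukawa, and Coulomb repulsion. They found that unlike particles can share an orbit and that the resulting pairs crystallize, and they named the ordered states phase time crystals. The same system forms lanes at low frequency [4].

The evidence in Ref. [3] is numerical and comes from finite samples. In addition, a time crystal in the strict sense must have less time-translation symmetry than its drive [5]. No such steady state was identified in Ref. [3], where orbit precession under a single drive frequency was found to be transient.

Several related effects are known. Kibis [6] showed, in a high-frequency approximation, that circularly polarized light gives the Coulomb repulsion a local minimum that can pair electrons in two dimensions, while linearly polarized light does not. We use the same ring-averaging idea. Clusters of attracting magnetic colloids rotate slowly in a rotating field [7]. Incommensurate responses to a single drive have been predicted in oscillator arrays [8] and observed in a chain of resonators [9]. In those arrays the oscillators and the lattice are built in, whereas here the oscillators are themselves bound states of repulsive point particles.

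In this work we prove that the 50:50 model of Ref. [3], with no added ingredient, has a stable crystal that breaks time-translation symmetry (Theorem 4). We also prove the existence and stability of the paired crystal (Theorem 5). All results are analytical and concern zero temperature.

## II. Model

We write positions as complex numbers. The particles have damping $\eta$ and pair potential $V_0v(r)$, where $v=K_0(r)$, $e^{-r}/r$, or $1/r$. The drive has amplitude $A$ and frequency $\omega$. With time in units of $1/\omega$,

$$\dot R_j=-\epsilon\sum_{l\ne j}\nabla v(R_j-R_l)+i\sigma_j\frac D2e^{it}.\tag{1}$$

Here $\sigma_j=\pm1$ for species A and B, $\epsilon=V_0/\eta\omega$ is the coupling, and $D=2A/\eta\omega$ is the diameter of a free orbit. We write $f=-v'$. The guiding centers $x_j=R_j-\sigma_jDe^{it}/2$ obey $\dot x=-\epsilon\nabla U(x,t)$, with

$$U(x,\alpha)=\sum_{j<l}v\big(x_j-x_l+\tfrac12(\sigma_j-\sigma_l)De^{i\alpha}\big).$$

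Rotational symmetry gives $U(e^{i\beta}x,\alpha+\beta)=U(x,\alpha)$.

Each potential has the form $v(r)=\int K_0(\kappa r)\,d\mu(\kappa)$ with $\mu\ge0$. The three measures are a unit mass at $\kappa=1$, the density $\frac2\pi\kappa(\kappa^2-1)^{-1/2}$ on $\kappa>1$, and the density $\frac2\pi$ on $\kappa>0$. Thus $\Delta v>0$, and $f$ is positive, decreasing, and convex. For $|y|<D$, Graf's addition theorem [10] reads

$$K_0(\kappa|De^{i\alpha}+y|)=\sum_m(-1)^mK_m(\kappa D)I_m(\kappa|y|)\,e^{im(\alpha-\arg y)}.\tag{2}$$

The cycle average $\bar U$ therefore contains $v$ for like particles, while for unlike particles it contains

$$\bar v(r)=\int I_0(\kappa\min(r,D))\,K_0(\kappa\max(r,D))\,d\mu .$$

Crystals occupy the sites $bL$, where $L$ runs over the unit triangular lattice. Coulomb sums are taken over centered disks. The wavevector $k$ lies in the first Brillouin zone of the unit lattice. On that zone the six nearest-neighbor vectors $n$ satisfy

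$$\sum_n(1-\cos k\cdot n)\,nn^T\ge c|k|^2,\tag{3}$$

because $|k\cdot n|\le4\pi/3$ and $\sum_n(k\cdot n)^2(u\cdot n)^2\ge\frac34|k|^2|u|^2$. Throughout, $c$ and $C$ are positive constants.

We use three published results.

- **Normal hyperbolicity [11].** Suppose that the flow on a compact invariant manifold is a uniform translation and that all normal directions contract exponentially. Then each nearby solution converges exponentially to a solution on the manifold. For every $r$, the manifold persists under $C^r$-small perturbations. It is locally unique, $C^r$-close to the original, and $C^r$ in parameters.
- **Circle maps [12].** Let $\mathrm{DC}_g$ be the set of $\nu$ with $|q\nu-p|\ge g/q^2$ for all integers $p$ and $q\ge1$. Its complement in $[0,1]$ has measure at most $Cg$. Consider a circle map with rotation number $\nu\in\mathrm{DC}_g$. For each $r'$ there is an $r$ such that, if the map is sufficiently $C^r$-close to the rotation by $2\pi\nu$, it is conjugate to that rotation. The conjugacy tends to the identity in $C^{r'}$ as the $C^r$ distance vanishes, uniformly on $\mathrm{DC}_g$.
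- **Local optimality [13].** For every Gaussian pair potential, the triangular lattice minimizes the energy per particle among all sufficiently small bounded displacements.

We call a crystal *stable* if every Bloch perturbation decays exponentially, apart from uniform translations and, for a spinning crystal, a uniform phase shift. By the first result, a stable crystal attracts nearby nonlinear solutions, up to these shifts, in every commensurate periodic box.

## III. Pairing of Out of Phase Particles

**Theorem 1.** *Let $G(r)=r^2+4\epsilon^2f(r)^2$ and $D_c^2=\min_rG$. If $D>D_c$, an A and a B particle have an attracting bound state. They occupy opposite sides of one circle, whose diameter is the larger root of $G(r)=D^2$. If $D<D_c$, their separation is unbounded for every initial condition.*

For Coulomb particles, $D_c=\sqrt3\,\epsilon^{1/3}$.

*Proof.* The center of mass is fixed, and $z=(R_A-R_B)e^{-it}$ obeys

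$$\dot z=-iz+iD+2\epsilon f(|z|)\,z/|z| .$$

Fixed points correspond to roots of $G(|z|)=D^2$. Since $G$ is strictly convex and diverges at both ends, there are two roots for $D>D_c$ and none for $D<D_c$. The Jacobian has trace $-2\epsilon\Delta v<0$ and determinant $1+4\epsilon^2ff'/r=G'/2r$. Hence the larger root is a sink.

Now let $D<D_c$. Solutions avoid the origin, because $d|z|/dt\ge2\epsilon f-D$. By the Poincaré–Bendixson theorem, a bounded solution would imply a closed orbit. With no fixed points, that orbit must surround the origin. The flux of $\dot z$ through an orbit is zero. However, $-iz+iD$ is divergence free, and the remaining term has flux $2\epsilon\int_{\rm exterior}\Delta v>0$. This is a contradiction. ∎

## IV. Counter-Rotating Mixtures

Reference [3] found no paired crystal for opposite chiralities. For isolated clusters the obstruction is general.

**Theorem 2.** *For counter-rotating drives of equal amplitude and frequency, any cluster of bounded diameter is collinear and unstable.*

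*Proof.* The difference of the two drives is proportional to $e^{it}-e^{i\beta-it}=2ie^{i\beta/2}\sin(t-\beta/2)$, which stays on a fixed line. Let $y_j$ be the coordinates perpendicular to this line, and let $W=\sum_j(y_j-\bar y)^2$. The drive drops out of $\dot W$. While the $N$ particles have diameter at most $d$,

$$\dot W=2\epsilon\sum_{j<l}\frac{f(r_{jl})}{r_{jl}}(y_j-y_l)^2\ge2\epsilon N\frac{f(d)}d\,W .$$

Any nonzero $W$ therefore grows exponentially until the diameter exceeds $d$. ∎

## V. Spinning Molecules

We return to Eq. (1). Rotational symmetry gives $\partial_\alpha U=-(ix)\cdot\nabla U$, where the dot denotes the real scalar product. Therefore

$$\epsilon\,\frac{dU}{dt}=-|\dot x|^2+(ix)\cdot\dot x .$$

For a smooth periodic or quasiperiodic cluster $x=\sum_\lambda x_\lambda e^{i\lambda t}$, the time average of this identity is the exact sum rule

$$\sum_\lambda\lambda(\lambda-1)\,|x_\lambda|^2=0 .\tag{4}$$

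Only frequencies $0<\lambda<1$ contribute negative terms. Thus, unless every particle moves on a perfect circle at the drive frequency, the cluster must generate a frequency *below* that of the drive.

To construct such a cluster, we place four guiding centers on a square of side $s$ with alternating species:

$$x^*_j=i^js/\sqrt2,\qquad\sigma_j=(-1)^j,\qquad j=0,1,2,3 .$$

The averaged forces balance when

$$\sqrt2\,\bar v'(s)=f(\sqrt2s),\qquad 0<s<D.\tag{5}$$

**Theorem 3.** *Let $D>0$, with $D\ge1$ in the Bessel case. Equation (5) has a unique root. For small $\epsilon$, the four particles have an attracting family of solutions*

$$x(t)=X(t,\Omega t+\theta_0),\qquad X(\alpha,\theta)=e^{i\theta}x^*+O(\epsilon),$$

*where $X$ is smooth and $2\pi$-periodic in both angles and $\theta_0$ is arbitrary. The spin rate is analytic in $\epsilon$, and*

$$\Omega=\frac{8\epsilon^2}{s^2}\sum_{m\ne0}\Big(1-\frac1m\Big)c_m^2\cos^2\frac{(m-1)\pi}4+O(\epsilon^3)>0,\tag{6}$$

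*where $c_m=\int\kappa K_m(\kappa D)I_{m-1}(\kappa s)\,d\mu$.*

*Proof. The root.* The left side of Eq. (5) increases from zero, and the right side decreases from infinity. It suffices to compare them as $s\to D$.

For Yukawa and Coulomb particles the left side diverges, because $\kappa K_0(\kappa D)I_1(\kappa D)\to1/2D$ and $\mu$ has infinite mass. For Bessel particles we need $\sqrt2K_0(D)I_1(D)>K_1(\sqrt2D)$. At $D=1$ the two sides are $0.337$ and $0.314$. The inequality persists for $D>1$, because $(DK_0I_1)'=D(I_0K_0-I_1K_1)>0$ while $DK_1(\sqrt2D)$ decreases.

*Rigidity.* By Eq. (5), the second variation of $\bar U$ under displacements $w_j$ is

$$\frac{\bar v'(s)}s|w_0-w_1+w_2-w_3|^2+\sum_{\rm sides}\Big(\bar v''-\frac{\bar v'}r\Big)\ell^2+\sum_{\rm diagonals}\Big(v''-\frac{v'}r\Big)\ell^2,$$

where $\ell$ is the first-order change in the length of a bond. We used $\sum_{\rm sides}|\Delta w|^2-\sum_{\rm diagonals}|\Delta w|^2=|w_0-w_1+w_2-w_3|^2$, the familiar stress identity for a square of cables and struts [14].

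The two brackets equal $\int\kappa^2K_0(\kappa D)I_2(\kappa s)\,d\mu$ and $\int\kappa^2K_2(\sqrt2\kappa s)\,d\mu$, and both are positive. The Hessian $\mathcal H$ of $\bar U$ is therefore positive except on rigid motions.

*The exact orbit.* Fix $\sum_jx_j=0$. The variable $z=xe^{-it}$ obeys the autonomous equation $\dot z=-iz-\epsilon\nabla U(z,0)$. The unperturbed orbit has no collisions, since $s<D$. Over a time $\tau=2\pi(1+\epsilon\beta)$, the flow maps

$$z\mapsto z-2\pi\epsilon\,[\nabla\bar U(z)+i\beta z+O(\epsilon)] .$$

At $\epsilon=0$ the bracket vanishes for $(z,\beta)=(x^*,0)$. Its derivative $(w,\beta)\mapsto\mathcal Hw+i\beta x^*$ is invertible when $w$ is restricted to $w\perp ix^*$. The implicit function theorem gives a locally unique periodic orbit, analytic in $\epsilon$, with $\beta=O(\epsilon)$.

The monodromy matrix is $1-2\pi\epsilon\mathcal H+O(\epsilon^2)$. Five multipliers lie inside the unit circle, and the sixth is the trivial multiplier $1$.

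Set $1-\Omega=2\pi/\tau$ and write the orbit as $z=Z((1-\Omega)t-\theta_0)$. Then $X=e^{i\alpha}Z(\alpha-\theta)$ has the stated form. The left eigenvector of the trivial multiplier tends to the kernel of $\mathcal H$. The phase response, meaning the periodic adjoint solution normalized against $\partial_\theta X$, is therefore

$$\psi=\frac{ie^{i\theta}x^*}{2s^2}+O(\epsilon).\tag{7}$$

*The spin rate.* Expand $X=\sum_mx_me^{i[m\alpha+(1-m)\theta]}$. The frequencies are $m+(1-m)\Omega$, so Eq. (4) gives exactly

$$\Omega=\frac{\sum_mm(m-1)|x_m|^2}{\sum_m(m-1)^2|x_m|^2}.$$

The denominator is $2s^2+O(\epsilon)$. For $m\ne0$ we have $x_m=\epsilon a_m/(im)+O(\epsilon^2)$, where $a_m$ is the $m$th harmonic of $-\nabla U(x^*,\alpha)$.

The complex gradient of $I_m(\kappa r)e^{-im\phi}$ is $\kappa I_{m-1}(\kappa r)e^{-i(m-1)\phi}$. Particle 0 has its two unlike neighbors at $\arg y=\mp\pi/4$. By Eq. (2) and symmetry, each of the four components of $a_m$ has modulus $2c_m|\cos((m-1)\pi/4)|$. This gives Eq. (6). Every term is nonnegative, and the $m=2$ term is positive. ∎

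## VI. Molecular Time Crystal

We now place one square on each lattice site. The coupling between molecules has size $\delta=\epsilon v(b)$.

**Theorem 4.** *Take Yukawa particles with $D>0$ or Bessel particles with $D\ge1$. There is an $\epsilon_0>0$ with the following property. For any compact interval $J\subset(0,\epsilon_0)$ and any $\varrho>0$, there is a $b_0$ such that, for each $b\ge b_0$, the statements below hold for all $\epsilon\in J$ outside a set of measure at most $\varrho$.*

*(a) Equation (1) has the solutions*

$$R_{L,j}(t)=bL+P_j(t,\nu t+\theta_0),\qquad\theta_0\ \text{arbitrary}.$$

*The function $P$ is $2\pi$-periodic in both angles and $\nu$ is irrational. As $b\to\infty$, $\nu-\Omega\to0$ and $P_j-X_j-\sigma_jDe^{i\alpha}/2\to0$.*

*(b) These solutions are stable. For every $k\ne0$, linear perturbations obey*

$$|w(t)|\le C|k|^{-1}e^{-c\delta|k|^2t}\,|w(0)|,\tag{8}$$

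*with $c$ and $C$ independent of $k$ and $b$.*

The squared A–A bond of a molecule is an order parameter that does not depend on particle labels. It is close to $2s^2e^{2i(\nu t+\theta_0)}$ and is the same on every site. No multiple of the drive period is a period of this state, and advancing time by one cycle maps it to a different member of the family. The symmetry is thus broken spontaneously.

Integrating Eq. (8) over $k$ shows that a localized linear perturbation of the infinite crystal is bounded by a constant times $(\delta t)^{-1/2}$.

*Proof.* Below, $o(1)$ refers to $b\to\infty$, uniformly in $\epsilon\in J$ and with any fixed number of derivatives. Brackets $\langle\cdot\rangle$ denote the average over $(\alpha,\theta)$. For bounded $y$, both potentials satisfy

$$v(bn+y)/v(b)=e^{-n\cdot y}+o(1).\tag{9}$$

More distant shells contribute $o(1)$, even when weighted by powers of $|L|$.

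**Step 1: the synchronized state.** If all molecules move identically, Eq. (1) reduces to the four-particle equation plus $O(\delta)$ forces that conserve the center of mass. The attracting torus of Theorem 3 therefore persists.

Since $d\Omega/d\epsilon>0$ for small $\epsilon$, we may use $\Omega$ as the parameter. The one-cycle map on the torus is $\theta\mapsto\theta+2\pi\Omega+o(1)$. Its rotation number $\nu(\Omega)$ is continuous and tends uniformly to $\Omega$. Fix $g$. Whenever $\nu\in\mathrm{DC}_g$, the map is conjugate to a rotation by a map close to the identity. Transporting the conjugacy with the flow gives $P$.

To bound the excluded couplings we use Herman's argument [12]. If $\nu(\Omega_1)\in\mathrm{DC}_g$, applying the conjugacy at $\Omega_1$ to the map at $\Omega$ shows that

$$|\nu(\Omega)-\nu(\Omega_1)|\le(1+o(1))\,|\Omega-\Omega_1| .$$

The good values of $\Omega$ map onto all of $\Omega(J)$ except a set of measure $Cg+o(1)$. By this Lipschitz bound, the bad values also have measure at most $Cg+o(1)$. Taking $g$ small proves (a).

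Define $(Sp)_j=-p_{j+2}$, with indices modulo 4. The equations are invariant under $S$ combined with a half-cycle shift, and $Sx^*=x^*$. Local uniqueness of the torus and irrationality of $\nu$ give $P(\alpha+\pi,\theta+\beta)=SP(\alpha,\theta)$ for some small constant $\beta$. Applying this twice forces $\beta=0$, so

$$P(\alpha+\pi,\theta)=SP(\alpha,\theta).\tag{10}$$

**Step 2: uniform perturbations.** A perturbation $w_je^{ik\cdot L}$ obeys $\dot w=-(H_0+\delta E_k)w$. Here $H_0$ is the real symmetric $8\times8$ matrix for $k=0$, and

$$(E_k)_{jl}=\sum_{L\ne0}(1-e^{ik\cdot L})\,h_{jl}(L),\qquad h_{jl}(L)=\frac{\nabla\nabla v(bL+P_l-P_j)}{v(b)} .$$

The matrix $E_k$ and its derivatives are bounded uniformly in $b$, and $E_0=0$.

Let $d_\nu=\partial_\alpha+\nu\partial_\theta$ and $\mathcal L=d_\nu+H_0$. Let $\Phi$ be the $8\times3$ matrix whose columns are the two translations and $\partial_\theta P$. Then $\mathcal L\Phi=0$.

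The isolated molecule has a Floquet frame $\Theta$ for its five decaying modes. Their decay is governed by a constant matrix $\Gamma$ whose eigenvalues have positive real parts. In the crystal,

$$\mathcal L\Theta=\Theta\tilde\Gamma+\Phi\Xi,\qquad\tilde\Gamma=\Gamma+o(1),\qquad\Xi=o(1).$$

The operators $Y\mapsto d_\nu Y+\Gamma Y$ and $Y\mapsto d_\nu Y-Y\Gamma$ have bounded inverses on $C^r$, obtained by integrating $e^{-\Gamma t}$ along the flow. A Neumann series extends this to $\tilde\Gamma$. We solve $d_\nu Y-Y\tilde\Gamma=-\Xi$ and replace $\Theta$ by $\Theta+\Phi Y$, which gives $\mathcal L\Theta=\Theta\tilde\Gamma$. Hence the three columns of $\Phi$ are the only neutral modes at $k=0$.

Let $\Psi$ consist of the first three rows of $(\Phi,\Theta)^{-1}$. It is the unique bounded solution of $d_\nu\Psi=\Psi H_0$ with $\Psi\Phi=1$. Its first two rows give the center of mass $\frac14\sum_jw_j$, and its third row is $\psi+o(1)$.

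If $\langle\Psi\mathcal F\rangle=0$, the equation $\mathcal LW=\mathcal F$ has a unique solution with $\langle\Psi W\rangle=0$. Its $\Theta$ component follows from the bounded inverse above. Its $\Phi$ component solves $d_\nu(\Psi W)=\Psi\mathcal F$ by Fourier series, which loses a fixed number of derivatives because $\nu\in\mathrm{DC}_g$. We invert $\mathcal L$ only twice, so finite smoothness suffices.

**Step 3: reduction to slow modes.** We carry out a phase reduction [15] with a controlled remainder. Define

$$M_1=\langle\Psi E_k\Phi\rangle,\qquad\mathcal LW_1=\Phi M_1-E_k\Phi,$$

$$M_2=\langle\Psi E_kW_1\rangle,\qquad\mathcal LW_2=\Phi M_2+W_1M_1-E_kW_1 .$$

The matrices $M_p$ and $W_p$ are smooth in $k$ and are $O(|k|^p)$. For $\Phi_k=\Phi+\delta W_1+\delta^2W_2$, substitution gives

$$(\mathcal L+\delta E_k)\Phi_k=\Phi_k(\delta M_1+\delta^2M_2)+O(\delta^3|k|^3).$$

Write $w=\Phi_ky+\Theta\zeta$, where $y=(u,\varphi)$ contains the displacement and the phase. Then, throughout the Brillouin zone,

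$$\begin{aligned}\dot y&=-(\delta M_1+\delta^2M_2)\,y+O(\delta^3|k|^3)\,y+O(\delta|k|)\,\zeta,\\ \dot\zeta&=-\tilde\Gamma\zeta+O(\delta^3|k|^3)\,y+O(\delta|k|)\,\zeta.\end{aligned}\tag{11}$$

Let $\Pi=\mathrm{diag}(-1,-1,1)$. By Eq. (10), the shift $\alpha\to\alpha+\pi$ sends

$$H_0\to SH_0S,\qquad E_k\to SE_{-k}S,\qquad\Phi\to S\Phi\Pi,\qquad\Psi\to\Pi\Psi S .$$

Hence $M_p(-k)=\Pi M_p(k)\Pi$. The diagonal blocks of $M_p$ are even in $k$, and the off-diagonal blocks are odd. In particular,

$$M_1^{\varphi u}=O(|k|),\qquad M_2^{uu},M_2^{\varphi\varphi}=O(|k|^2),\qquad M_2^{u\varphi},M_2^{\varphi u}=O(|k|^3).\tag{12}$$

A term of order $|k|$ in $M_1^{u\varphi}$ would combine with $M_1^{\varphi u}$ and could destabilize long waves. In fact this block vanishes identically. We have

$$M_1^{u\varphi}=\tfrac14\sum_L(1-e^{ik\cdot L})\,q_L,\qquad q_L=\sum_{j,l}\langle h_{jl}(L)\,\partial_\theta P_l\rangle .$$

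Equation (10) gives $q_{-L}=-q_L$. On the other hand, $h_{lj}(-L)=h_{jl}(L)$ gives

$$q_L-q_{-L}=\frac1{v(b)}\sum_{j,l}\big\langle\partial_\theta\nabla v(bL+P_l-P_j)\big\rangle=0 .$$

Therefore $q_L=0$, and $M_1$ is block triangular.

**Step 4: elastic and phase stiffness.** Let $\mathcal Z_n=\sum_je^{n\cdot P_j}$. By Eq. (9),

$$M_1^{uu}=\tfrac14\sum_n(1-\cos k\cdot n)\,nn^T\langle\mathcal Z_n\mathcal Z_{-n}\rangle+o(1)|k|^2 .$$

The Cauchy–Schwarz inequality gives $\mathcal Z_n\mathcal Z_{-n}\ge16$. By Eq. (3), $M_1^{uu}\ge c|k|^2$.

In the same way, Eqs. (7) and (9) give

$$M_1^{\varphi\varphi}=\sum_n(1-\cos k\cdot n)\,[\gamma+O(\epsilon)]+o(1)|k|^2,\qquad\gamma=-\frac{\langle\partial_\theta\mathcal Z_n\,\partial_\theta\mathcal Z_{-n}\rangle}{2s^2},$$

where $\gamma$ is evaluated at $\epsilon=0$. With $a=s/\sqrt2$ and angles measured from $n$,

$$\mathcal Z_{\pm n}=2e^{\pm\frac D2\cos\alpha}\cosh(a\cos\theta)+2e^{\mp\frac D2\cos\alpha}\cosh(a\sin\theta).$$

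The required averages are $\langle e^{D\cos\alpha}\rangle=I_0(D)$ and

$$\langle\sin\theta\cos\theta\,\sinh(a\cos\theta)\sinh(a\sin\theta)\rangle=\tfrac12I_2(s),$$

$$\langle\sin^2\theta\,\sinh^2(a\cos\theta)\rangle=\frac{I_1(2a)}{4a}-\frac14 .$$

They yield

$$\gamma=I_0(D)I_2(s)-\left[\frac{I_1(\sqrt2s)}{\sqrt2s}-\frac12\right].\tag{13}$$

The first term comes from unlike particles and favors synchrony. The second comes from like particles and opposes it.

The coefficient of $(s/2)^{2m+2}$ in $I_0(s)I_2(s)$ is $(2m+2)!/[m!(m+2)!]^2$. In the bracket of Eq. (13) it is $2^m/[(m+1)!(m+2)!]$. Their ratio is $(m+1)2^{-m}\binom{2m+2}m\ge1$. Since $I_0(D)>I_0(s)$, we conclude that $\gamma>0$. Choosing first $\epsilon_0$ small and then $b$ large gives $M_1^{\varphi\varphi}\ge c|k|^2$.

**Step 5: decay.** Set $\tilde y=(u,\chi|k|\varphi)$ for a constant $\chi>0$. In these variables the only off-diagonal block of $M_1$ is $O(\chi|k|^2)$. We fix $\chi$ small enough that the Hermitian part of $M_1$ is at least $c|k|^2$. By Eq. (12), the rescaled $M_2$ is $O(|k|^2)$. The remainders $O(\delta^3|k|^3)y$ become $O(\delta^3|k|^2)\tilde y$.

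Let $\mathcal G>0$ solve $\Gamma^\dagger\mathcal G+\mathcal G\Gamma=1$, and put $\mathcal E=|\tilde y|^2+\zeta^\dagger\mathcal G\zeta$. Equation (11) gives

$$\dot{\mathcal E}\le-(c\delta-C\delta^2)|k|^2|\tilde y|^2-\tfrac12|\zeta|^2+C\delta|k|\,|\tilde y|\,|\zeta| .$$

The last term is at most $\frac14|\zeta|^2+C\delta^2|k|^2|\tilde y|^2$. For large $b$ it follows that $\dot{\mathcal E}\le-c\delta|k|^2\mathcal E$. Since $c|k|^2|w|^2\le\mathcal E\le C|w|^2$, Eq. (8) follows. ∎

In any given box, normal hyperbolicity also shows that the attracting torus survives all sufficiently small changes of $\epsilon$, $D$, and $b$. Its rotation number stays in $(0,\frac12)$. The squared bond therefore continues to advance by a nonzero fraction of a turn per cycle, and the state does not regain the period of the drive.

## VII. Paired Crystal

We now turn to the state observed in Ref. [3]. For a potential $p$, define the dynamical matrix

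$$\mathcal K_p(k)=\sum_{L\ne0}(1-\cos k\cdot L)\,\nabla\nabla p(bL).$$

Write $\mathcal K_\kappa$ for the case $p=K_0(\kappa r)$, and let $\Sigma_\kappa=\sum_{L\ne0}K_0(\kappa b|L|)$. For $D<b$, define

$$\mathcal O(k)=\int\Big\{\kappa^2\big[K_0(\kappa D)+I_0(\kappa D)\Sigma_\kappa\big]-\big[I_0(\kappa D)-1\big]\mathcal K_\kappa(k)\Big\}\,d\mu .\tag{14}$$

**Theorem 5.** *A triangular paired crystal with the period of the drive exists and is stable in each of the following cases.*

*(a) The interaction is Bessel or Yukawa, $\epsilon$ is arbitrary, $D>D_c$, and $b$ is sufficiently large.*

*(b) The interaction is any of the three, $b>D$, $\mathcal O(k)>0$ for all $k$, and $\epsilon$ is sufficiently small.*

*The condition on $\mathcal O$ is sharp: a negative eigenvalue at any $k$ makes the crystal unstable for small $\epsilon$. The condition holds at every density if $D\le b/2$. For Bessel particles it also holds if $D<b$ and $D\le2.37$.*

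*Proof of (a).* The attracting periodic orbit of Theorem 1 persists under the $O(\delta)$ lattice forces. Steps 2–5 above then apply with the phase $\varphi$ omitted and with no small divisors. The only stiffness is $M_1^{uu}$, which is positive because $\mathcal Z_n\mathcal Z_{-n}\ge4$.

*Proof of (b).* We first show that

$$\mathcal K_\kappa\ge0,\qquad\mathcal K_{\bar v}\ge\mathcal K_v\ge c|k|^2 .\tag{15}$$

Local optimality, applied to periodic displacements, shows that every Gaussian has a nonnegative dynamical matrix. For narrow Gaussians the nearest neighbors dominate, and Eq. (3) gives a lower bound $c|k|^2$. Equation (15) then follows from $K_0(r)=\frac12\int_0^\infty e^{-t-r^2/4t}\,dt/t$ and $\mathcal K_{\bar v}=\int I_0(\kappa D)\mathcal K_\kappa\,d\mu$.

Place the particles at $bL\pm z/2$. The forces between like particles cancel, leaving

$$\dot z=iDe^{it}-2\epsilon\sum_L\nabla v(bL+z).$$

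The averaged equation for $z-De^{it}$ has a fixed point at zero. Its Jacobian is $-\epsilon\sum_L\Delta\bar v(bL)$ times the identity. The implicit function theorem gives a periodic solution $z=De^{it}+O(\epsilon)$.

Let $h_L=\nabla\nabla v(bL+z(t))$ and $w_\pm=(w_A\pm w_B)/\sqrt2$. Bloch perturbations obey $\dot w=-\epsilon Hw$, where $H$ is Hermitian with blocks

$$H_{\pm\pm}=\mathcal K_v+\sum_L(1\mp\cos k\cdot L)\,h_L,\qquad H_{+-}=-i\sum_L\sin(k\cdot L)\,h_L .$$

At $\epsilon=0$ the cycle average is $\bar H=\mathrm{diag}(\mathcal K_v+\mathcal K_{\bar v},\ \mathcal O)$.

For all three potentials,

$$h_L+h_{-L}-2\nabla\nabla v(bL)=O(|L|^{-5}),\qquad h_L-h_{-L}=O(|L|^{-4}).$$

Thus $H_{++}-2\mathcal K_v=O(|k|^2)$ and $H_{+-}=O(|k|)$, and the same bounds hold for their $z$ derivatives. By Eq. (15) and $\mathcal O>0$, the matrix $\mathcal B=\bar H^{-1/2}H\bar H^{-1/2}$ is bounded uniformly in $k\ne0$. Its cycle average is $1+O(\epsilon)$.

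The vector $y=\bar H^{1/2}w$ obeys $\dot y=-\epsilon\bar H\mathcal By$, so it changes by $O(\epsilon)|y(0)|$ in one cycle. Therefore

$$|w(2\pi)|^2-|w(0)|^2=-2\epsilon\int_0^{2\pi}y^\dagger\mathcal By\,dt=-4\pi\epsilon\,[1+O(\epsilon)]\,|y(0)|^2\le-c\epsilon|k|^2|w(0)|^2 .$$

At $k=0$, $w_+$ is a translation and $w_-$ decays. This proves stability. If instead $\mathcal O(k)$ has a negative eigenvalue, the monodromy matrix $1-2\pi\epsilon\bar H+O(\epsilon^2)$ has a multiplier outside the unit circle.

It remains to verify the explicit ranges. Three lattice vectors related by 120° rotations sum to zero, so their values of $\cos k\cdot L$ add to at least $-\frac32$. Hence $\mathcal K_\kappa\le\mathrm{tr}\,\mathcal K_\kappa\le\frac32\kappa^2\Sigma_\kappa$. With $\xi=\kappa D$, the integrand of Eq. (14) is at least

$$\kappa^2\big\{K_0(\xi)-\tfrac12[I_0(\xi)-3]\,\Sigma_\kappa\big\}.$$

This is positive when $I_0(\xi)\le3$, which includes $\xi\le2.37$.

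Otherwise, suppose $b\ge2D$. The function $e^\xi K_0(\xi)$ decreases, and the $m$th hexagonal shell has $6m$ sites at distance at least $\sqrt3m/2$. Therefore

$$\Sigma_\kappa\le e^{-\xi}K_0(\xi)\Big[6+\sum_{m\ge2}6m\,e^{-4.74(\sqrt3m/2-1)}\Big]<6.4\,e^{-\xi}K_0(\xi).$$

The function $e^{-\xi}I_0(\xi)$ also decreases, so it is below $3e^{-2.37}<0.281$. The negative term is then less than $0.9K_0(\xi)$. ∎

## VIII. Discussion

A pair moves on a perfect circle, so the sum rule (4) allows it to follow the drive. The forces in a square contain higher harmonics, which must be balanced by a frequency below that of the drive. The unlike-particle term in Eq. (13) then locks this slow rotation across the crystal.

These results can be tested with the code of Ref. [3]. One would start from guiding centers on squares whose side solves Eq. (5), and sample the squared A–A bond once per cycle. At $\rho=0.208$, the paired phase of Ref. [3] has $b\approx3.3$ and orbit diameters of about 1.4 to 2.2. This geometry satisfies the Bessel conditions of both Theorem 3 and Theorem 5(b), although we have not shown that the couplings used there are weak enough.

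The thresholds $\epsilon_0$ and $b_0$ are not explicit. Stability is local, so we do not claim that a random initial state assembles into either crystal. For Coulomb particles we obtain the spinning molecule and the paired crystal, but not the spinning crystal. The infinite spinning crystal at the excluded near-resonant couplings, where locking to a subharmonic is possible, remains open, as does its behavior at finite temperature.

## IX. Summary

We have shown that repulsive particles under out of phase circular drives can spontaneously break time-translation symmetry. Four particles bind into a square that spins at the rate given by Eq. (6). A dilute lattice of these squares has the positive phase stiffness of Eq. (13) and forms a quasiperiodic time crystal that is stable for every system size. We have also found the exact pairing threshold, a sharp weak-coupling stability criterion for the paired crystal, and a proof that counter-rotating particles form no stable clusters.
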